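\documentclass[reprint,aps]{revtex4-2}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lRPC}{\ell\text{RPC}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Recurrence Pattern Chains: The Complete Periodic Orbit Skeleton from One Finite Recurrence Plot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recurrence Pattern Correlation (RPC) has been shown numerically to highlight the shortest unstable periodic orbits (UPOs) of a chaotic system. Like other methods based on close returns, it sees only orbits that the recorded trajectory has followed. We remove this restriction by joining recurrence patterns into closed chains. For uniformly hyperbolic maps, we prove that one finite binary recurrence plot, at a fixed threshold and even with bounded noise, determines every UPO of every period, with none missing, spurious, or duplicated. It also determines the system up to topological conjugacy. On a hyperbolic attractor, the local RPC of a noise-free plot of size $N$ then gives the expansion rates of all UPOs with a uniform error $N^{-\alpha}$. For the Lorenz '63 system at its classical parameters, one finite plot yields every UPO that keeps a prescribed distance from the origin, together with its period to any prescribed relative accuracy. These results include orbits longer than the time series itself.
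\end{abstract}


\maketitle

\section{\label{sec:intro}Introduction}

In a deterministic system, two states that share a long stretch of past and future are almost interchangeable: one can leave the recorded trajectory at the first and rejoin it at the second at little cost. A finite time series therefore describes many more motions than the one that was observed. The most valuable of these are the unstable periodic orbits (UPOs), whose periods and multipliers determine the entropies and the natural measure of a hyperbolic attractor~\cite{auerbach,goy}.

The Recurrence Plot (RP)~\cite{eckmann,marwan} records where such exchanges are possible, and its blocks have long been associated with UPOs~\cite{bradley}. Marghoti \textit{et al.}~\cite{rpc} made this association quantitative with Recurrence Pattern Correlation (RPC) and its local form, $\lRPC$. In their simulations, RPC peaks at the periods of the shortest UPOs of the Lorenz '63 system, and $\lRPC$ traces their paths. That analysis does not establish whether each peak is a true orbit or which orbits are missed, and it does not measure their instability. It also shares a limitation with the method of close returns~\cite{auerbach,lathrop}: the trajectory must follow an orbit for a full period. With $N$ samples, most orbits are then invisible beyond periods of order $\log N$.

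Other approaches address parts of this problem. Transition matrices~\cite{pawelzik} and fitted local dynamics~\cite{so} extract orbits from shorter records, without a guarantee of completeness. Topological methods prove that certain orbits exist~\cite{mmrs,msw}, and interval arithmetic enumerates the short Lorenz cycles from the equations of motion~\cite{galias}. Strong laws for recurrence quantifiers~\cite{grendar} and the formula for the extremal index at a periodic point~\cite{fft} hold in the limit of infinite data. The closest rigorous result is that of Robinson and Thiel~\cite{robinson}: under a separation condition, the recurrence relation between \emph{all} pairs of points of an attractor determines it up to homeomorphism.

Here we show that, for hyperbolic dynamics, a \emph{finite} plot already contains the exact skeleton. The construction builds on several known ideas. Coding orbits by pseudo-orbits in a finite dense set is due to Bowen~\cite{bowen}, and the resulting quotients are finitely presented systems in the sense of Fried~\cite{fried}. Jumps between recurrent states are used in Ref.~\cite{pawelzik} and in twin surrogates~\cite{twins}. Ratios of diagonal line counts are a standard estimator of average instability~\cite{gp,faranda}. Our contribution is to read the admissible jumps, the test for whether two loops are the same orbit, and the instability of each individual orbit from a single binary matrix, with guarantees that are uniform in the period.

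This paper first proves exact recovery for hyperbolic maps (Theorem~\ref{thm:exact}). It then shows that $\lRPC$ measures the expansion rate of every recovered orbit (Theorem~\ref{thm:rate}). Finally, it treats the Lorenz '63 system, which is not uniformly hyperbolic (Theorem~\ref{thm:lorenz}). All results are analytical.

\section{\label{sec:method}Methods}

Let $\{x_i\}_{i=1}^N$ be a trajectory in a compact set $X\subset\mathbb{R}^d$, with the Euclidean norm. We call a binary matrix $\R$ a recurrence plot if
\begin{equation}
\R_{i,j}=\begin{cases}1,&\|x_i-x_j\|\le\eps_-,\\ 0,&\|x_i-x_j\|>\eps_+,\end{cases}
\label{eq:R}
\end{equation}
where $0<\eps_-\le\eps_+$ and the remaining entries are arbitrary. The \emph{standard} RP has $\eps_\pm=\eps$. Observational noise of amplitude at most $\xi<\eps/2$, with any statistics, gives $\eps_\pm=\eps\pm2\xi$. The quantities defined in this section use $\R$ alone.

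RPC averages the agreement with a motif over the plot. We retain instead the places where the diagonal motif is complete. Given a half-length $m$, let $V=\{m+1,\dots,N-m-1\}$ and define the link matrix
\begin{equation}
\A_{a,b}=\prod_{t=-m}^{m}\R_{a+1+t,\,b+t},\qquad a,b\in V.
\label{eq:A}
\end{equation}
A link from $a$ to $b$ means that $x_b$ can replace the successor of $x_a$. The line of identity links each $a$ to $a+1$, and other diagonal lines provide jumps.

A \emph{chain} is a sequence $\mathbf a=(a_t)_{t\in\mathbb Z}$ in $V$ with $\A_{a_t,a_{t+1}}=1$ for all $t$. It is a \emph{$k$-loop} if $a_{t+k}=a_t$ for all $t$. Indices may repeat, so $k$ is not limited by $N$. Two chains are \emph{parallel} if
\begin{equation}
\R_{a_t,b_t}=1\quad\text{for all }t.
\label{eq:parallel}
\end{equation}

To measure instability we use the overlap of two rows,
\begin{equation}
\K_{i,j}=\frac{\sum_{l}\R_{i,l}\R_{j,l}}{\sum_l\R_{i,l}}.
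\label{eq:K}
\end{equation}
This is a rescaled $\lRPC$. Indeed, put $rr_i=N^{-1}\sum_l\R_{i,l}$ and take a single weight at the lag $(j-i,0)$. Apart from the two terms on the line of identity, the quantifier of Ref.~\cite{rpc} is
\[
\frac1N\sum_l\frac{(\R_{i,l}-rr_i)(\R_{j,l}-rr_i)}{rr_i(1-rr_i)}=\frac{\K_{i,j}-rr_j}{1-rr_i}.
\]
We multiply the overlaps along diagonals,
\begin{equation}
\widehat F_n(i)=\frac1N\sum_{j=n+1}^{N}\prod_{t=0}^{n}\K_{i-t,\,j-t},
\label{eq:Fhat}
\end{equation}
and, for a fixed $n\le m$, assign to each $k$-loop the rate
\begin{equation}
\widehat\chi(\mathbf a)=\frac1k\sum_{t=0}^{k-1}\log\frac{\widehat F_n(a_t)}{\widehat F_{n+1}(a_t+1)}.
\label{eq:chihat}
\end{equation}
The term $j=i$ keeps each $\widehat F$ positive. We use $\K$ rather than $\R$ in Eq.~\eqref{eq:Fhat} because the overlap, in the limit of long records, is a H\"older continuous function of the two states.

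\section{\label{sec:results}Results and Discussion}

We consider three classes of systems. For each, we list the published facts that the proofs use.

\begin{itemize}
\item \textbf{Topologically hyperbolic maps}~\cite{bowen,kh}: Here $x_{i+1}=f(x_i)$ for a homeomorphism $f$ of $X$ with two properties. It is \emph{expansive}: for some $c>0$, if $\|f^tx-f^ty\|\le c$ for all $t\in\mathbb Z$, then $x=y$. It has \emph{shadowing}: for each $e>0$ there is $\delta>0$ such that every sequence in $X$ with $\|fy_t-y_{t+1}\|\le\delta$ (a $\delta$-pseudo-orbit) stays within $e$ of a true orbit. All locally maximal hyperbolic sets are of this kind.

\item \textbf{Hyperbolic attractors}~\cite{bowen,kh,bp}: This is the special case in which $X$ is a nontrivial, topologically mixing hyperbolic attractor of a $C^2$ diffeomorphism of a smooth submanifold of $\mathbb R^d$. Its natural (SRB) measure $\mu$ has support $X$, and the unstable Jacobian $J=|\det Df|_{E^u}|$ is H\"older continuous. Let $B_n(x,r)$ be the set of $y\in X$ with $\|f^{-t}x-f^{-t}y\|\le r$ for $0\le t\le n$. For small $c$ and some $\lambda<1$:

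(H1) If $\|f^tx-f^ty\|\le c$ for $0\le t\le n$, these distances are at most $C\lambda^{\min(t,n-t)}$. Shadowing holds with $e=C\delta$.

(H2) For $0<r\le c$, the product $\mu(B_n(x,r))\prod_{t=1}^nJ(f^{-t}x)$ lies between two positive constants that depend only on $r$.

(H3) Local unstable manifolds are uniformly $C^2$ discs in $X$. On the disc through $z$, the conditional density of $\mu$ at $u$ is proportional to
\[
\omega(z,u)=\prod_{t\ge1}J(f^{-t}z)/J(f^{-t}u).
\]
The stable holonomy $y\mapsto u$ between nearby discs has Jacobian $\prod_{t\ge0}J(f^ty)/J(f^tu)$.

(H4) Correlations of Lipschitz functions decay exponentially, with a prefactor proportional to the product of their Lipschitz norms.

\item \textbf{Lorenz '63 system}~\cite{lorenz}: Here $X$ is the attractor of the flow $\phi_t$ of
\[
\begin{aligned}
\dot x&=10(y-x),\\ \dot y&=x(28-z)-y,\\ \dot z&=xy-8z/3,
\end{aligned}
\]
sampled with step $\Delta$, so that $x_{i+1}=\phi_\Delta x_i$.

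(L1) $X$ is the maximal invariant set of a neighborhood of itself. Its only equilibrium is the origin, which is hyperbolic. Every compact invariant subset that omits the origin is hyperbolic~\cite{tucker,mpp}.

(L2) For each $s>0$ there is $\delta>0$ with the following property. If $x,y\in X$, $h$ is an increasing homeomorphism of $\mathbb R$, and $\|\phi_tx-\phi_{h(t)}y\|\le\delta$ for all $t$, then $\phi_{h(t_0)}y\in\phi_{[t_0-s,t_0+s]}x$ for some $t_0$ (Theorem A of Ref.~\cite{appv}).

(L3) Let $H$ be a compact hyperbolic set without equilibria and $I\subset(0,\infty)$ a compact interval. For each $e>0$ there is $\delta>0$ with the following property. If $(y_i,\tau_i)\in H\times I$ is a periodic sequence with $\|\phi_{\tau_i}y_i-y_{i+1}\|\le\delta$, there is a sequence $(p_i,\tau_i')$ of the same period with $\phi_{\tau_i'}p_i=p_{i+1}$, $\|p_i-y_i\|\le e$, and $|\tau_i'-\tau_i|\le e$. This is the closing lemma for flows~\cite{palmer,fh}.

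(L4) The natural measure has support $X$~\cite{appv} and is mixing~\cite{am}. Hence, for each $\Delta$, almost every sampled trajectory is dense in $X$.
\end{itemize}

A set is $\rho$-dense if every point of $X$ is within $\rho$ of it. Along a dense trajectory, the density hypotheses below hold for all sufficiently large $N$. The constants $C>0$ and $\theta\in(0,1)$ may change from line to line. They depend on the system and the threshold, but never on $N$, on the period, or on the loop.

\textbf{Exact Skeleton.} We begin with the identity and number of the orbits. Write $\Fix f^k$ for the set of points with $f^kp=p$.

\begin{theorem}\label{thm:exact}
Let $f$ be topologically hyperbolic and $\eps_+<c$. There are $e_m\to0$, $\rho_m>0$, and $m_0$ such that the following holds whenever $m\ge m_0$ and $\{x_a\}_{a\in V}$ is $\rho_m$-dense.

(i) For each chain $\mathbf a$ there is exactly one point $\pi(\mathbf a)\in X$ with $\|x_{a_t}-f^t\pi(\mathbf a)\|\le e_m$ for all $t$.

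(ii) Two chains have the same image if and only if they are parallel. The map $\pi$ induces a topological conjugacy between the shift on classes of parallel chains and $f$.

(iii) For every $k\ge1$, it induces a bijection from the classes of $k$-loops onto $\Fix f^k$. In particular,
\begin{equation}
\#\Fix f^k=\sum_{k\text{-loops }\mathbf a}\frac{1}{\Tr(\D_{a_0}\A\cdots\D_{a_{k-1}}\A)},
\label{eq:count}
\end{equation}
where $\D_a$ is the diagonal matrix with entries $\R_{a,b}$, $b\in V$.
\end{theorem}

\begin{proof}
Let $\delta_m$ be the supremum of $\|x-y\|$ over pairs with $\|f^tx-f^ty\|\le c$ for $|t|\le m$. Compactness and expansivity give $\delta_m\to0$. By Eq.~\eqref{eq:A}, $(x_{a_t})$ is a $\delta_m$-pseudo-orbit, so it is shadowed within some $e_m\to0$. Choose $m_0$ so that, for $m\ge m_0$,
\begin{equation}
2e_m\le\min(\eps_-,\,c-\eps_+).
\label{eq:m0}
\end{equation}
Two shadowing orbits stay within $2e_m\le c$ of each other and therefore coincide. This proves (i), and shows that $\pi$ carries the shift to $f$. If two chains agree for $|t|\le n$, their images are within $\delta_n$, so $\pi$ is continuous.

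If $\pi(\mathbf a)=\pi(\mathbf b)$, then $\|x_{a_t}-x_{b_t}\|\le2e_m\le\eps_-$, and the chains are parallel. Conversely, the orbits of parallel chains stay within $\eps_++2e_m\le c$ and coincide.

Choose $\rho_m$ so that $\|x-y\|\le\rho_m$ implies $\|f^tx-f^ty\|\le\eps_-/2$ for $|t|\le m+1$. Given $x\in X$, let $a_t$ be the least index in $V$ with $\|x_{a_t}-f^tx\|\le\rho_m$. For $|s|\le m$, both $x_{a_t+1+s}$ and $x_{a_{t+1}+s}$ are within $\eps_-/2$ of $f^{t+1+s}x$. Thus $\mathbf a$ is a chain. Since $e_m+\eps_-/2\le c$, we have $\pi(\mathbf a)=x$. The induced map on classes is thus a continuous bijection from a compact space onto $X$, which proves (ii).

The chain just built is a $k$-loop whenever $f^kx=x$, and every $k$-loop maps into $\Fix f^k$. This gives the bijection. The trace in Eq.~\eqref{eq:count} counts the $k$-loops parallel to $\mathbf a$, so each class contributes one to the sum.
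\end{proof}

The same $N$ and $m$ serve for all periods. The plot therefore fixes the topological entropy $h_{\rm top}$ and the zeta function that counts periodic points, with no error. The least period of $\pi(\mathbf a)$ is the least positive shift of $\mathbf a$ that is parallel to $\mathbf a$.

The proof uses only the metric on $X$, and its constants can be explicit. Consider the cat map on the flat unit torus, with eigenvalues $\Lambda^{\pm1}$, $\Lambda=(3+\sqrt5)/2$, and orthogonal eigenvectors. We may take $c=0.276$, because $(\Lambda+1)c<1$ forces separations that stay below $c$ to evolve linearly. Both eigencomponents of a jump are then at most $\eps\Lambda^{-m}$. Summing the two geometric series gives
\[
e_m=\eps\Lambda^{-m}\frac{\sqrt{\Lambda^2+1}}{\Lambda-1}=\sqrt3\,\eps\Lambda^{-m}.
\]
Equation~\eqref{eq:m0} holds for $\eps=0.18$ and $m=2$, and $\rho_2=\eps/(2\Lambda^3)>0.005$. So once the samples visit every cell of a $300\times300$ grid, the diagonal lines of length five yield all $\Lambda^k+\Lambda^{-k}-2$ points of $\Fix f^k$, for every $k$.

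\textbf{Expansion Rates.} Topological conjugacy does not preserve multipliers, so recovering them requires a separate argument. For $p\in\Fix f^k$, let
\[
\chi(p)=\frac1k\sum_{t=0}^{k-1}\log J(f^tp).
\]
This is the sum of the positive Floquet exponents of the orbit. With one unstable direction, $e^{k\chi(p)}$ is the modulus of the expanding multiplier.

\begin{theorem}\label{thm:rate}
Consider the standard RP of a hyperbolic attractor, with a fixed and sufficiently small $\eps$. There are $\alpha_1\ge\alpha_2>0$ and $\alpha>0$ with the following property. Put $m=\lfloor\alpha_1\log N\rfloor$ and $n=\lfloor\alpha_2\log N\rfloor$. For $\mu$-almost every $x_1$ and all large $N$, the conclusions of Theorem~\ref{thm:exact} hold with $e_m\le N^{-\alpha}$, and
\begin{equation}
\sup_{k\ge1}\ \max_{k\text{-loops }\mathbf a}\bigl|\widehat\chi(\mathbf a)-\chi(\pi(\mathbf a))\bigr|\le N^{-\alpha}.
\label{eq:rate}
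\end{equation}
\end{theorem}

The proof needs two lemmas. Let $B(x)$ be the closed $\eps$-ball about $x$, and define
\[
\kappa(x,y)=\frac{\mu(B(x)\cap B(y))}{\mu(B(x))}.
\]
Then $0\le\kappa\le1$, $\kappa(x,x)=1$, and $\kappa(x,y)=0$ if $\|x-y\|>2\eps$. Let $\mu_N$ be the empirical measure of the record, and put
\[
w=N^{-1}+\sup_{\operatorname{Lip}g\le1}|\mu_N(g)-\mu(g)|.
\]

\begin{lemma}\label{lem:shell}
Uniformly in $x\in X$,
\begin{equation}
\mu\{y:\,|\,\|y-x\|-\eps\,|\le\delta\}\le C\sqrt\delta.
\label{eq:shell}
\end{equation}
Consequently $\kappa$ is $\tfrac12$-H\"older, and $|\K_{i,j}-\kappa(x_i,x_j)|\le Cw^{1/3}$ for all $i,j$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\eps$. The part of a local unstable disc within $2\eps$ of $x$ lies in a graph $\psi$ over a ball of radius $4\eps$ in a tangent space of the disc. The second derivative of $q=\|\psi-x\|^2$ along a unit vector $e$ is
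\[
2\|D\psi\,e\|^2+2\langle\psi-x,D^2\psi(e,e)\rangle\ge2-O(\eps),
\]
which is at least $1$ for small $\eps$. On each line, the set $|q-\eps^2|\le s$ then consists of at most two intervals, each of length at most $2\sqrt s$. Take $s=3\eps\delta$. Fubini's theorem and the bounded conditional densities in (H3) give Eq.~\eqref{eq:shell}.

Moving a center by $\delta$ changes its ball only within such a shell. Since $\inf_x\mu(B(x))>0$, the function $\kappa$ is $\frac12$-H\"older. The indicator of $B(x)\cap B(y)$ lies between two $\delta^{-1}$-Lipschitz functions that differ only on two shells. Its $\mu_N$ and $\mu$ measures thus differ by at most $w/\delta+C\sqrt\delta$. Taking $\delta=w^{2/3}$ in the numerator and denominator of Eq.~\eqref{eq:K} gives the last claim.
\end{proof}

The limit of Eq.~\eqref{eq:Fhat} for long records is
\[
\begin{aligned}
F_n(x)&=\int\Phi_n(x,u)\,d\mu(u),\\
\Phi_n(x,u)&=\prod_{t=0}^n\kappa(f^{-t}x,f^{-t}u).
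\end{aligned}
\]
At a fixed threshold, the ratio of consecutive $F_n$ is a biased estimate of $J$. The next lemma shows that the bias cancels around every closed orbit.

\begin{lemma}\label{lem:cob}
There is a function $b$ on $X$, bounded between positive constants, such that, uniformly in $x$,
\begin{equation}
\frac{F_n(x)}{F_{n+1}(fx)}=J(x)\,\frac{b(x)}{b(fx)}\,\bigl[1+O(\theta^n)\bigr].
\label{eq:cob}
\end{equation}
Moreover, $F_n(x)\ge C^{-1}\mu(B_n(x,c))$.
\end{lemma}

\begin{proof}
For $u\in B_n(x,r)$, (H1) and Lemma~\ref{lem:shell} give
\[
1-\Phi_n(x,u)\le C\sum_{t\ge0}\min(r,C\lambda^t)^{1/2}.
\]
This is at most $1/2$ for some $r>0$ independent of $n$ and $x$. The lower bound on $F_n$ now follows from (H2).

Let $\Psi=\lim_n\Phi_n$, and define
\[
b(x)=\int_{W^u(x)}\Psi(x,y)\,\omega(x,y)\,dy,
\]
where $dy$ is volume on the unstable manifold. The factor $\Psi$ vanishes unless the backward orbits of $x$ and $y$ stay within $2\eps$, and it is at least $1/2$ on a disc of uniform size. Hence $b$ is bounded between positive constants. Since $\omega(fx,fy)J(y)=J(x)\omega(x,y)$, a change of variables gives
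\begin{equation}
\int\kappa(fx,fy)\Psi(x,y)\,\omega(x,y)\,dy=\frac{b(fx)}{J(x)}.
\label{eq:bplus}
\end{equation}

We use local product coordinates in a box about $x$. A point $u$ has coordinates $(y,z)$, where $y$ lies on the unstable disc of $x$ and $z\in X$ on its stable disc. The point $u$ is on the local stable manifold of $y$ and the local unstable manifold of $z$. Fix the size of the box so that the backward orbits of the pairs $(u,z)$ and $(y,x)$, and the forward orbits of $(u,y)$ and $(z,x)$, stay within $c/4$. Take $\eps\le c/8$ so small that the box contains all points of $X$ within $2\eps$ of $x$. By (H3), on the box $d\mu=g\,dy\,d\sigma(z)$ for a finite measure $\sigma$, where
\[
g(y,z)=\omega(z,u)\prod_{t\ge0}\frac{J(f^ty)}{J(f^tu)}
\]
is bounded between positive constants.

Let $Z$ be the set of stable coordinates $z$ that lie in $B_n(x,c/2)$. If $\Phi_n(x,u)>0$, then $z\in Z$. If $z\in Z$, then $u\in B_n(x,3c/4)$ for every $y$, and therefore
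\begin{equation}
\sigma(Z)\le C\mu(B_n(x,c))\le CF_n(x).
\label{eq:Z}
\end{equation}
For $z\in Z$, the pairs $(u,y)$ and $(z,x)$ stay within $c$ at all times $t\ge-n$. By (H1), their distances at time $t$ are at most $C\lambda^{n+t}$. The distances of the pairs $(u,z)$ and $(y,x)$ at time $t\le0$ are at most $C\lambda^{|t|}$.

In the products defining $g$, $\omega$, $\Phi_n$, and $\Psi$, replace $(u,z)$ by $(y,x)$ at times $t\ge-n/2$, and replace $(u,y)$ by $(z,x)$ at earlier times. Since $\kappa$ and $\log J$ are H\"older, the errors form geometric series, and
\[
\begin{aligned}
g(y,z)&=\omega(x,y)+O(\theta^n),\\
\Phi_n(x,u)&=\Psi(x,y)\,G(z)+O(\theta^n),\\
\kappa(fx,fu)&=\kappa(fx,fy)+O(\theta^n),
\end{aligned}
\]
where $G(z)=\prod_{n/2<t\le n}\kappa(f^{-t}x,f^{-t}z)$.

By invariance of $\mu$, $F_{n+1}(fx)$ is the integral of $\kappa(fx,fu)\Phi_n(x,u)$. Put $S=\int_ZG\,d\sigma$. Integrating and using Eq.~\eqref{eq:bplus}, we obtain
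\[
\begin{aligned}
F_n(x)&=S\,b(x)+O(\theta^n\sigma(Z)),\\
F_{n+1}(fx)&=S\,b(fx)/J(x)+O(\theta^n\sigma(Z)).
\end{aligned}
\]
By Eq.~\eqref{eq:Z}, both errors are $O(\theta^nF_n(x))$. Eliminating $S$ gives Eq.~\eqref{eq:cob}.
\end{proof}

The fractal structure of the attractor enters only through $\sigma$, and the proof requires no regularity of this measure.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We first bound $w$. Take a partition of unity on a grid of mesh $r$, made of $O(r^{-d})$ functions $g_l$ with Lipschitz norm $O(1/r)$. Then
\[
w\le N^{-1}+Cr+C\sum_l|\mu_N(g_l)-\mu(g_l)|.
\]
By (H4), each $\mu_N(g_l)$ has variance at most $C/(r^2N)$. Put $\alpha_0=1/(4d+8)$ and $r=N^{-2\alpha_0}$. The mean of $w$ is then at most $CN^{-2\alpha_0}$, so $w>N^{-\alpha_0}$ has probability at most $CN^{-\alpha_0}$. These probabilities are summable along $N_j=j^{2/\alpha_0}$, and $w$ changes by $O(1/j)$ between $N_j$ and $N_{j+1}$. The Borel--Cantelli lemma gives $w=O(N^{-\alpha_0/2})$ almost surely.

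We next check the density hypothesis. Let $\Gamma\ge2$ bound $J$ and the Lipschitz constants of $f^{\pm1}$ on $X$. In Theorem~\ref{thm:exact} we may take $e_m=C\lambda^m$ and $\rho_m=\eps\Gamma^{-m-1}/2$. By (H1), the set $f^{-l}B_{2l}(f^lx,c)$ lies within $C\lambda^l$ of $x$, and by (H2) its measure is at least $C^{-1}\Gamma^{-2l}$. Hence balls of small radius $\rho$ centered in $X$ have measure at least $C^{-1}\rho^{d'}$, for some $d'$. If the $\rho_m$-ball about $x$ contains no $x_a$ with $a\in V$, the test function $\max(0,\rho_m-\|\cdot-x\|)$ gives
\[
\rho_m^{d'+1}\le C(w+m/N).
\]
For small $\alpha_1$ this fails for all large $N$, so Theorem~\ref{thm:exact} applies.

Finally, we compare $\widehat F_n$ with $F_n$. Replacing $\K$ by $\kappa$ in Eq.~\eqref{eq:Fhat} costs at most $C(n+1)w^{1/3}$, and restoring the terms $j\le n$ costs at most $n/N$. The function $\Phi_n$ is $\frac12$-H\"older with constant $C\Gamma^n$. By Kantorovich duality and Jensen's inequality, replacing $\mu_N$ by $\mu$ costs at most $C\Gamma^nw^{1/2}$. Lemma~\ref{lem:cob} and (H2) give $F_n\ge C^{-1}\Gamma^{-n}$. Thus, for every $x\in X$,
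\[
\left|\frac{\widehat F_n(i)}{F_n(x)}-1\right|\le C\Gamma^{2n}\bigl(w^{1/3}+\|x_i-x\|^{1/2}\bigr).
\]
Let $\mathbf a$ be a $k$-loop and $p=\pi(\mathbf a)$. Apply this bound to $(i,x)=(a_t,f^tp)$, and with $n+1$ in place of $n$ to $(a_t+1,f^{t+1}p)$. Both relative errors are $O(E)$, where $E=\Gamma^{2n}(w^{1/3}+\lambda^{m/2})$. For small $\alpha_2$, $E$ decays as a power of $N$. By Lemma~\ref{lem:cob}, the term of index $t$ in Eq.~\eqref{eq:chihat} equals
\[
\log J(f^tp)+\log\frac{b(f^tp)}{b(f^{t+1}p)}+O(\theta^n+E).
\]
The middle terms sum to zero because $f^kp=p$. Hence
\begin{equation}
|\widehat\chi(\mathbf a)-\chi(p)|\le C(\theta^n+E),
\label{eq:final}
\end{equation}
with $C$ independent of $k$ and $\mathbf a$. Any sufficiently small $\alpha$ completes the proof.
\end{proof}

The exponents $\alpha_1$ and $\alpha_2$ depend on the system. The same proof shows that the universal choice $m=\lfloor(\log N)^{2/3}\rfloor$, $n=\lfloor(\log N)^{1/3}\rfloor$ still gives the exact skeleton and uniform convergence, at the slower rate in Eq.~\eqref{eq:final}.

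Uniformity in the period also controls the cycle sums $Z_k(q)=\sum_{p\in\Fix f^k}e^{-qk\chi(p)}$. Replace $\chi$ by $\widehat\chi$, using any one loop from each class. This changes $k^{-1}\log Z_k(q)$ by at most $|q|N^{-\alpha}$, for all $k$ and all real $q$. The limit in $k$ is the topological pressure of $-q\log J$, which one finite plot therefore determines to the same accuracy.

\textbf{Comparison with Single Lags.} Neither close returns nor a single RPC lag can achieve this. By expansivity, a segment of $k$ consecutive samples follows at most one point of $\Fix f^k$ within $c/2$. The record thus follows at most $N$ such points for a full period. On a hyperbolic attractor, $\#\Fix f^k$ is of order $e^{kh_{\rm top}}$~\cite{kh}, so the fraction followed decays exponentially once $k$ exceeds $(\log N)/h_{\rm top}$.

At a fixed threshold, more data do not restore the peaks. As $N\to\infty$, the $\lRPC$ at a state $x$ with vertical lag $k$ tends to
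\[
\frac{\mu(B\cap f^{-k}B)-\mu(B)^2}{\mu(B)[1-\mu(B)]},\qquad B=B(x).
\]
Smooth the indicator of $B$ over a width $\delta$. By Eq.~\eqref{eq:shell} and (H4), the modulus of this expression is at most $C(\sqrt\delta+\delta^{-2}\theta^k)$. With $\delta=\theta^{2k/5}$, it decays exponentially in $k$, uniformly in $x$, even on the UPOs themselves.

\textbf{The Role of Hyperbolicity.} Exact recovery of all periods from finite data cannot hold for general systems.

\begin{proposition}\label{prop:nec}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold, and consider a standard RP in which no distance equals $\eps$. Suppose that all diffeomorphisms $g$ near $f$ that produce this plot have the same sequence $(\#\Fix g^k)_{k\ge1}$. Then $f$ satisfies Axiom A.
\end{proposition}

\begin{proof}
The plot consists of finitely many strict inequalities. All $g$ in an open $C^1$ neighborhood $\mathcal U$ of $f$ therefore produce it from the same $x_1$, and have the same counts. These counts are finite, since Kupka--Smale diffeomorphisms are dense~\cite{kh}. Suppose some $g\in\mathcal U$ has a nonhyperbolic periodic point. By Franks' lemma~\cite{franks}, a perturbation within $\mathcal U$ makes the return map locally linear, with a root of unity as an eigenvalue. This creates an arc of periodic points with a common period, a contradiction. So all periodic points of all maps in $\mathcal U$ are hyperbolic, which implies Axiom A by the theorem of Aoki and Hayashi~\cite{aoki,hayashi}.
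\end{proof}

\textbf{Lorenz '63 System.} For the Lorenz flow, uniform hyperbolicity fails only at the origin, and slow passages near the origin are visible in the plot as laminar states. We can therefore exclude them using $\R$ itself. A second difficulty is that a diagonal line does not fix the phase along the flow, so every jump introduces a time slip.

Let $v$ be the maximal speed on $X$, and let $T_*>0$ be the infimum of the periods of its periodic orbits. By (L2), there is $c>0$ such that two orbits which stay within $c$, after an increasing change of time, coincide. We decrease $c$ so that no orbit in $X$ except the origin has diameter at most $c$. This is possible because orbits of vanishing diameter accumulate at an equilibrium, and a small neighborhood of the origin contains no other full orbit. Put
\[
s_0=\min\{T_*/20,\ c/(12v)\}.
\]
By (L2) with $h(t)=t$, there is $c'\in(0,c/2]$ such that $\|\phi_tx-\phi_ty\|\le c'$ for all $t$ implies $y=\phi_sx$ with $|s|\le s_0$. We fix the threshold and the sampling step, once and for all, so that
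\begin{equation}
\eps_++v\Delta\le c',\qquad v\Delta\le\eps_-,\qquad\Delta\le s_0/5.
\label{eq:sampling}
\end{equation}

Let $L\le m$ and $m\Delta\ge4s_0$. An index $a\in V$ is \emph{laminar} if $\R_{a,a+t}=1$ for all $|t|\le L$. A $k$-loop is \emph{admissible} if it has no laminar index and splits, cyclically, into at most $1+k/m$ runs of consecutive indices, each with at least $4s_0/\Delta$ entries. We call $k$ its length.

Two admissible loops, possibly of different lengths, are \emph{matched} if there is an increasing homeomorphism $h$ of $\mathbb R$ such that, for each real $t$,
\begin{equation}
\R_{a_{\lfloor t\rfloor}+j,\;b_{\lfloor h(t)\rfloor}}=1\quad\text{for some }|j|\le3s_0/\Delta.
\label{eq:match}
\end{equation}
This is a finite test. It asks for a closed monotone staircase, advancing in both directions, through the allowed cells of a cyclic array indexed by the two loops.

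\begin{theorem}\label{thm:lorenz}
Assume Eq.~\eqref{eq:sampling}, and let $\eta>0$, $\nu>0$, and an integer $M\ge1$ be given. There is $L$ such that, for every sufficiently large $m$, there is $\rho>0$ for which the following holds whenever $\{x_a:m<a\le N-3m\}$ is $\rho$-dense.

(i) Each admissible loop $\mathbf a$ traces a unique periodic orbit $\gamma(\mathbf a)\subset X$, in the sense of Eq.~\eqref{eq:trace} below. All its samples are within $\nu$ of that orbit.

(ii) $\gamma(\mathbf a)=\gamma(\mathbf b)$ if and only if $\mathbf a$ and $\mathbf b$ are matched.

(iii) Every periodic orbit in $X$ at distance at least $\eta$ from the origin is traced by an admissible loop.

(iv) Let $T$ be the least period of an orbit as in (iii). Among the lengths of the loops in its class, let $k_1$ be the least, and let $k_{j+1}$ be the least that is at least $k_j+k_1/2$. Then
\begin{equation}
\left|\frac{k_M\Delta}{M}-T\right|\le\frac{T}{10M}.
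\label{eq:period}
\end{equation}
\end{theorem}

\begin{proof}
If the whole sampled orbit of $x\in X$ stays within $\eps_+$ of $x$, its continuous orbit has diameter at most $2c'\le c$, so $x$ is the origin. By compactness, we can choose $L$ so that every $x\in X$ with $\|x\|\ge\eta/2$ has $\|\phi_{t\Delta}x-x\|>\eps_+$ for some integer $|t|\le L$. Samples with $\|x_a\|\ge\eta/2$ are then never laminar. Conversely, every nonlaminar sample lies in
\[
X_L=\{x\in X:\max_{|t|\le L}\|\phi_{t\Delta}x-x\|\ge\eps_-\},
\]
a compact set that omits the origin. Below, $\beta$ denotes bounds that tend to zero as $m\to\infty$, uniformly over records and loops.

\textit{Part (i).} Two sampled orbits that always stay within $\eps_+$ stay within $\eps_++v\Delta\le c'$ at all real times, so they differ by a time shift of at most $s_0$. By compactness, a link from $a$ to $b$ therefore implies $\|\phi_sx_{a+1}-x_b\|\le\beta$ for some $|s|\le s_0$.

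Let the runs of an admissible $k$-loop start at the indices $i_j$ and have lengths $\ell_j$. Then
\[
\|\phi_{\tau_j}x_{i_j}-x_{i_{j+1}}\|\le\beta,\qquad|\tau_j-\ell_j\Delta|\le s_0,
\]
for some times $\tau_j\ge3s_0$. The arcs $\phi_{[0,\tau_j]}x_{i_j}$ lie in $Y=\phi_{[0,2s_0]}X_L$, which is compact and omits the origin. By (L1), the set $H$ of points whose full orbit lies in $Y$ is hyperbolic.

Cut the arcs into pieces with durations in $[3s_0,6s_0]$. The starting points of the pieces are within $\beta$ of $H$. Otherwise, a limit of these pseudo-orbits as $m\to\infty$ would be a full orbit in $Y$ through a point outside $H$. Move the starting points to nearest points of $H$ and apply (L3). We obtain a periodic orbit $\gamma$ that follows every piece within $\beta$, with a duration that differs by at most $\beta$. By (L1), it lies in $X$.

Choose $p\in\gamma$. Map the loop time of run $j$ linearly onto $[0,\tau_j]$, and map the time of each piece linearly onto the corresponding time on $\gamma$. The composition is an increasing homeomorphism $\vartheta$ of $\mathbb R$. The first map displaces the time of the current sample by at most $s_0+\Delta\le6s_0/5$. Hence, for each real $t$, there is $s$ with
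\begin{equation}
\|x_{a_{\lfloor t\rfloor}}-\phi_{\vartheta(t)+s}\,p\|\le\beta,\qquad|s|\le6s_0/5.
\label{eq:trace}
\end{equation}
Two orbits with this property stay within $12vs_0/5+2\beta\le c$ after a change of time, so they coincide. Taking $\beta\le\nu$ proves (i).

There are at most $1+k/m$ slips, each of size at most $s_0$, and at most $k\Delta/s_0$ pieces. If $T$ is the least period of $\gamma$, it follows that
\begin{equation}
|k\Delta-lT|\le s_0+\beta k\Delta\quad\text{for an integer }l\ge1.
\label{eq:length}
\end{equation}

\textit{Part (ii).} Let $(p,\vartheta)$ and $(p',\vartheta')$ belong to $\mathbf a$ and $\mathbf b$. If the orbits agree, shift $\vartheta'$ so that $p'=p$, and put $h=\vartheta'^{-1}\circ\vartheta$. By Eq.~\eqref{eq:trace}, $x_{b_{\lfloor h(t)\rfloor}}$ is within $\beta$ of $\phi_sx_{a_{\lfloor t\rfloor}}$ for some $|s|\le12s_0/5$. Let $j$ be the integer nearest to $s/\Delta$. Then $|j|\Delta\le3s_0$, and the two samples in Eq.~\eqref{eq:match} are within $v\Delta/2+\beta\le\eps_-$. The loops are matched.

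Conversely, Eqs.~\eqref{eq:match} and~\eqref{eq:trace} give
\[
\|\phi_{\vartheta(t)}p-\phi_{\vartheta'(h(t))}p'\|\le\eps_++\tfrac{27}{5}vs_0+2\beta.
\]
The right side is at most $0.95c+2\beta\le c$, so the orbits coincide.

\textit{Part (iii).} Let $p$ lie on such an orbit, with least period $T$. Fix any integer $l\ge1$, and let $k$ be the integer nearest to $lT/\Delta$. If $k<m$, treat $\{0,\dots,k-1\}$ as one block. Otherwise split it into blocks with lengths in $[m,2m)$. Every block has at least $4s_0/\Delta$ entries, and there are at most $1+k/m$ blocks.

Choose $\rho$ so that $\rho$-close points stay within $\min(\eps_-/4,\eta/2)$ for times of modulus at most $3m\Delta$. This choice does not depend on the orbit or on $l$. For the block starting at $t_j$, take the run of the same length that starts at an index $i_j\in(m,N-3m]$ with $\|x_{i_j}-\phi_{t_j\Delta}p\|\le\rho$. These runs lie in $V$, and none of their indices is laminar.

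At a junction between consecutive blocks, the samples compared in Eq.~\eqref{eq:A} are within $\eps_-/2$. At the closing junction, the phase error $|k\Delta-lT|\le\Delta/2$ adds at most $v\Delta/2\le\eps_-/2$. The runs thus form an admissible $k$-loop, and
\[
\|x_{a_{\lfloor t\rfloor}}-\phi_{tlT/k}\,p\|\le\eps_-/4+3v\Delta/2\le c/4
\]
for all real $t$. Together with Eq.~\eqref{eq:trace}, this shows that $\gamma(\mathbf a)$ stays within $c$ of the orbit of $p$ after a change of time. The two orbits coincide.

\textit{Part (iv).} Take $m$ so large that $(M+1)\beta\le1/20$ in Eq.~\eqref{eq:length}. Every duration $k\Delta\le(M+1)T$ in the class is then within $T/10$ of a positive multiple of $T$. By the proof of (iii), every positive multiple of $T$ is within $\Delta/2\le T/10$ of a duration in the class. In particular, $|k_1\Delta-T|\le T/10$.

Suppose $|k_j\Delta-jT|\le T/10$ for some $j<M$. Then $(k_j+k_1/2)\Delta$ lies between $(j+0.35)T$ and $(j+0.65)T$. The next duration in the class is therefore within $T/10$ of $(j+1)T$. Induction up to $j=M$ gives Eq.~\eqref{eq:period}.
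\end{proof}

By (L4), the theorem applies to almost every trajectory on the attractor once $N$ is large. The required $N$ depends on $\eta$, $\nu$, and $M$, but not on the period, and neither the threshold nor the sampling step has to shrink. Every UPO has a positive distance from the origin, so every UPO is recovered for a suitable $\eta$. Loops that pass closer than $\eta$ may also appear, and by (i) they are true orbits as well.

\section{\label{sec:conc}Conclusions}

We joined recurrence patterns into chains and proved that a finite recurrence plot encodes the periodic orbit skeleton at all periods. This extends the link between RPC and UPOs~\cite{rpc} from numerical evidence on a few short orbits to a complete reconstruction. For hyperbolic systems, it also replaces the infinite recurrence relation of Ref.~\cite{robinson} by a finite matrix that may contain bounded noise.

For topologically hyperbolic maps, classes of loops correspond exactly to periodic points, and the plot determines the conjugacy class. For hyperbolic attractors of any dimension, products of $\lRPC$ overlaps give all expansion rates with a uniform polynomial error, because the bias from the finite threshold cancels around each loop. For the Lorenz '63 system, the plot gives all UPOs outside any prescribed neighborhood of the origin, with their periods and with no false detections.

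Several limitations remain. We have not optimized the exponent $\alpha$, and the constants for the Lorenz system are not explicit. Theorem~\ref{thm:rate} gives the sum of the positive Floquet exponents and does not cover the Lorenz flow. The Logistic and Standard maps are not treated, and Proposition~\ref{prop:nec} indicates that systems of that kind will need a cutoff analogous to the laminar one. Finding such a cutoff from the plot, and testing the construction on records of practical length, are natural next steps.

\end{document}
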